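\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{Bratteli diagrams, translation flows and their $K$-theory, without excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cl}{C^{*}_{\lambda}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}

\begin{document}

\begin{abstract}
In \cite{PT}, Putnam and Trevi\~{n}o related the $K$-theory of the AF-algebra
of a bi-infinite ordered Bratteli diagram to that of the foliation algebra of
the associated translation surface. Their argument uses a Fredholm module and
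an excision theorem for relative $K$-theory. We give a direct, self-contained
proof. At each level of the diagram, $K_0$ is the group of cycles in a graph,
and the exact sequences of \cite{PT} are direct limits of elementary ones.
The same computation treats the foliation algebra and the intermediate
algebra, determines the order on $K_0$ when the leaves are dense, and does not
require the diagram to have finite rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

Bratteli diagrams have long served as a meeting point for operator algebras
and dynamics. They were introduced in \cite{Bra} to describe AF-algebras, and
Renault \cite{Ren} recovered these algebras from tail equivalence on the space
of infinite paths. Bufetov \cite{Buf} applied them to translation flows.
Lindsey and Trevi\~{n}o \cite{LT} then built a translation surface, possibly
of infinite genus, from a bi-infinite diagram with two orders on its edges.

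Such a diagram has two $C^{*}$-algebras: the AF-algebra $A$ of tail
equivalence, and the algebra of the horizontal foliation $\F^{+}$ of the
surface $S$. The stated aim of Putnam and Trevi\~{n}o \cite{PT} is to find
how these are related. Their answer is a chain of inclusions
\[
\Cl(\F^{+})\subseteq \Cl(T^{\sharp}(S))\cong \Cl(T^{\sharp}(S^{s}))\subseteq A,
\]
where $T^{\sharp}$ is a slight refinement of tail equivalence, together with a
description of its effect on $K$-theory. The central result is the exact
sequence \cite[Theorem 10.4]{PT}
\begin{equation}
\label{eq:intro}
0\to\ker\theta\to K_0(\Cl(T^{\sharp}(S^{s})))\to K_0(A)\to\coker\theta\to\Z\to0,
\end{equation}
in which $\theta$ is the incidence map of a bipartite graph read off from the
diagram. It comes with a computation of $K_1$, a criterion for the middle map
to be an order isomorphism, and a second exact sequence which reaches the
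foliation algebra \cite[10.3, 10.5, 10.7, 10.9]{PT}. We regard these
statements together as the main theorem of \cite{PT}, and we prove all of them.

The proof of \eqref{eq:intro} in \cite{PT}, the only one we know of, constructs
a Fredholm module, identifies the subalgebra as a commutant, and verifies the
norm estimates needed for Putnam's excision theorem \cite{Put}. Haslehurst
\cite{Has} also uses excision for related quotients of path spaces.
In \cite{PT}, the order is then handled with explicit partial isometries, and
the foliation algebra with a sequence of interpolating groupoids.
None of these tools is needed here.

The idea is best seen in a picture. Level $n$ of the diagram cuts the surface
into rectangles, one for each vertex, and segments of their top sides are glued
to segments of their bottom sides. Form a graph with a vertex for each
rectangle and an edge for each glued segment. A projection in the level $n$
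algebra has a rank on each horizontal line of each rectangle, and a rank on
each glued segment. The rank is constant across a rectangle, so the ranks along
its top side have the same sum as those along its bottom side. In other words,
the ranks on the segments form a cycle in the graph. Passing to $A$ keeps only
the ranks on the rectangles. At a fixed level, \eqref{eq:intro} just lists the
kernel and cokernel of this forgetful map. Passing to the next level cuts the
rectangles horizontally, and each new cut inherits the rank of its rectangle.
This one rule is enough to take the limit, and also to find the positive cone.

The ingredients have a history. The definitions are those of \cite{PT}.
Approximating subalgebras similar to ours appear in \cite[Section 8]{PT}, where
they are used to compute $K_1$ and to compare the two smaller algebras; our
treatment of $K_1$ follows theirs. Algebras of this shape are the building
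blocks of Elliott and Thomsen. Thomsen \cite{Tho} used limits of such blocks to
compute ordered $K_0$ for one-dimensional solenoids, and Deeley and Yashinski
\cite{DY} used increasing open subrelations for Wieler solenoids. The algebra
in our last step is a homological counterpart of the exact sequence of Barge and
Diamond \cite{BD} for substitution tiling spaces, which Rust \cite{Rus} extended
to mixed substitutions. Our contribution is to show that this elementary method
gives the whole of the theorem above.

Sections \ref{path} and \ref{singular} describe the path space and the points
which must be removed from it. Section \ref{groupoids} defines the groupoids and
filters them by level. In section \ref{Cstar}, a partition of unity identifies
the $C^{*}$-algebra of each level. Section \ref{K} contains the main result,
Theorem \ref{K:main}, and section \ref{Cha} applies it to Chamanara's surface.
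No result of \cite{PT} is used in the proofs. We neither need nor revisit its
atlas for $S$ or its study of Rauzy--Veech induction.

\textbf{A reader's guide:} Sections \ref{path}--\ref{groupoids} rebuild the
objects in the statement. A reader who knows \cite{PT} can look at
Lemma \ref{gpds:levels} and go on to sections \ref{Cstar} and \ref{K}.

\section{Bratteli diagrams and the path space}
\label{path}

In this section we fix notation and recall the analogue of decimal expansion
for an ordered path space.

\begin{defn}
A \emph{bi-infinite ordered Bratteli diagram} $\B$ consists of finite non-empty
sets $V_n,E_n$, $n\in\Z$, surjections $r:E_n\to V_n$ and $s:E_n\to V_{n-1}$, a
linear order $\leq_s$ on each set $s^{-1}\{v\}$, and a linear order $\leq_r$ on
each set $r^{-1}\{v\}$. It has \emph{finite rank} if $\sup_n\#V_n<\infty$. It is
\emph{strongly simple} if, for each $n$, there are $l<n<N$ such that every
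vertex of $V_n$ is joined by at least two paths to every vertex of $V_l$ and to
every vertex of $V_N$.
\end{defn}

All our diagrams are strongly simple. By iteration, ``two'' may be replaced by
any given number, once $-l$ and $N$ are large enough.

Let $E_{m,n}$ be the set of paths $(p_{m+1},\dots,p_n)$ from $V_m$ to $V_n$, and
let $X$ be the compact space of bi-infinite paths, with the product topology.
We write $x_{(m,n]}$, $x_{(n,\infty)}$ and so on for parts of a path. For $v$ in
$V_n$, let $X_v^{-}$ and $X_v^{+}$ be the spaces of one-sided infinite paths
ending and starting at $v$. Thus $X$ is the disjoint union of the
\emph{rectangles} $X_v^{-}X_v^{+}$, $v\in V_n$. We order $X_v^{+}$ by $\leq_s$,
comparing the first edges which differ, and $X_v^{-}$ by $\leq_r$, comparing the
last edges which differ.

A path is \emph{$s$-maximal} if all its edges are, and similarly for the other
three possibilities. It is \emph{$s$-extreme} if it is $s$-maximal or
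$s$-minimal, and similarly for $r$. The two $s$-extreme elements of $X_v^{+}$
are denoted $z_v^{\max}$ and $z_v^{\min}$. They are distinct, by strong
simplicity, as are the two $r$-extreme elements of $X_v^{-}$.

\begin{defn}
A \emph{state} is a pair of positive functions $\nu_r,\nu_s$ on the vertices with
\[
\nu_r(v)=\sum_{r(e)=v}\nu_r(s(e)),\qquad \nu_s(v)=\sum_{s(e)=v}\nu_s(r(e)).
\]
\end{defn}

(By strong simplicity, non-negative solutions which are not identically zero
are positive.) Fix a state. It defines measures on $X_v^{-}$ and $X_v^{+}$ by
$\nu_r(X^{-}_{s(p)}p)=\nu_r(s(p))$ and $\nu_s(pX^{+}_{r(p)})=\nu_s(r(p))$. If
every vertex of $V_l$ has at least $k$ paths to $v$, then
$\nu_r(v)\geq k\sum_{u\in V_l}\nu_r(u)$. This and its mirror image give
\begin{equation}
\label{eq:small}
\lim_{l\to-\infty}\sum_{u\in V_l}\nu_r(u)=0,\qquad
\lim_{N\to\infty}\sum_{w\in V_N}\nu_s(w)=0.
\end{equation}
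So the measures have full support and no atoms.

Two points of a linearly ordered set are \emph{neighbours} if they are distinct
and no point lies between them.

\begin{lemma}
\label{path:decimal}
The pairs of neighbours in $X_v^{+}$ are the pairs $pez^{\max}_{r(e)}$,
$pe'z^{\min}_{r(e')}$, where $p$ is a finite, possibly empty, path and $e'$ is
the $\leq_s$-successor of $e$. The function
\[
\varphi(z)=\nu_s(v)^{-1}\,\nu_s\{z'\in X_v^{+}\mid z'\leq_s z\}
\]
is a continuous monotone surjection onto $[0,1]$ which identifies exactly the
pairs of neighbours. Only $z_v^{\min}$ and $z_v^{\max}$ are sent to $0$ and $1$.
The analogous statements hold for $X_v^{-}$.
\end{lemma}

\begin{proof}
The listed pairs are neighbours, and have the same image since there are no
atoms. Between any other two distinct points lies a whole cylinder set, which
has positive measure. Cylinder sets are order intervals, so \eqref{eq:small}
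shows that $\varphi$ is continuous. Its range contains $0$ and $1$, and a gap in
the range would give neighbours with different images. Finally, $z_v^{\min}$
and $z_v^{\max}$ occur in none of the listed pairs.
\end{proof}

\section{Singular points}
\label{singular}

The surface is obtained by identifying neighbours in both directions. Here we
remove the points at which the two identifications are undefined or fail to
commute.

For $x$ in $X$, define elements of $\Z\cup\{\pm\infty\}$ by
\[
n(x)=\inf\{k\mid x_{(k,\infty)}\text{ is $s$-extreme}\},\qquad
m(x)=\sup\{k\mid x_{(-\infty,k)}\text{ is $r$-extreme}\}.
\]
Let $X^{ext}$ be the closed set of paths which are $s$-extreme or $r$-extreme,
that is, those with $n(x)=-\infty$ or $m(x)=+\infty$. Let $\partial_sX$ and
$\partial_rX$ be the sets where $n(x)$ and $m(x)$, respectively, are finite.

If $z\in X_v^{+}$ is not $s$-extreme, let $z'$ be its neighbour if it has one,
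and let $z'=z$ otherwise. The formula
\begin{equation}
\label{eq:Delta}
\Delta_s(yz)=yz',\qquad y\in X_v^{-},
\end{equation}
does not depend on where the path is cut, and defines $\Delta_s(x)$ whenever
$x$ is not $s$-extreme. This map is the identity off $\partial_sX$. On
$\partial_sX$, it preserves $n(x)$, changes no edge before $x_{n(x)}$, and
exchanges the eventually $s$-maximal paths with the eventually $s$-minimal ones.
We define $\Delta_r$ symmetrically.

\begin{defn}
\label{standing}
The \emph{standing assumptions} are that $\B$ is strongly simple and that
$X^{ext}$ is disjoint from $\partial_rX\cup\partial_sX$.
\end{defn}

They are in force from now on. They are those of \cite[Definition 6.5]{PT}
with finite rank omitted. They make $\Delta_r$ and $\Delta_s$ involutions of
$X\setminus X^{ext}$. We put
\[
\Sigma=\{x\in X\setminus X^{ext}\mid\Delta_r\Delta_s(x)\neq\Delta_s\Delta_r(x)\},
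\qquad Y=X\setminus(X^{ext}\cup\Sigma).
\]

\begin{lemma}
\label{sing}
\begin{enumerate}
\item If $x\notin X^{ext}$ and $m(x)<n(x)$, then $x$ is in $Y$.
\item The set $Y$ is open, and is invariant under $\Delta_r$ and $\Delta_s$.
\item For each $z$ in $X_v^{+}$, we have $yz\in Y$ for $\nu_r$-almost every $y$
in $X_v^{-}$.
\item If $x^{k}\to x$ in $Y$ and $\Delta$ is $\Delta_r$ or $\Delta_s$, then a
subsequence of $\Delta(x^{k})$ converges to $x$ or to $\Delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, cut $x$ at a level $k$ with $m(x)\leq k<n(x)$. By
\eqref{eq:Delta} and its mirror image, $\Delta_r$ and $\Delta_s$ act on the two
halves separately, so they commute at $x$.

Thus $n(x)\leq m(x)$ on $\Sigma$, and both are finite. Only finitely many paths
have given finite values of $m(x)$ and $n(x)$. So $\Sigma$ is countable, and
any sequence of distinct points of $\Sigma$ has a subsequence along which
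$m\to+\infty$ or $n\to-\infty$. Its limit points therefore lie in $X^{ext}$, and
$Y$ is open. Also, $Y$ is the fixed set of $(\Delta_r\Delta_s)^2$, and each of
the two involutions conjugates this map to its inverse. So $Y$ is invariant.

The set $X_v^{-}z\setminus Y$ consists of countably many points of $\Sigma$, at
most two $r$-extreme paths, and some $s$-extreme paths. Each vertex emits at
most two $s$-extreme paths of a given length. So the last of these sets has
measure at most $2\sum_{u\in V_l}\nu_r(u)$ for all small $l$, and is null by
\eqref{eq:small}.

For the last part, take $\Delta=\Delta_s$. No subsequence of $n(x^{k})$ tends
to $-\infty$, since $x$ is not $s$-extreme. If a subsequence tends to $+\infty$,
then $\Delta_s(x^{k})\to x$ along it. Otherwise, pass to a subsequence on which
$n(x^{k})=n$ and $x^{k}_{[n,\infty)}$ are constant. Then
$\Delta_s(x^{k})\to\Delta_s(x)$ by \eqref{eq:Delta}.
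\end{proof}

\section{Groupoids}
\label{groupoids}

We now define the equivalence relations in the theorem and write each as an
increasing union of open subrelations, one for each level of the diagram.

Give $T_n=\{(x,y)\in X\times X\mid x_{(n,\infty)}=y_{(n,\infty)}\}$ the product
topology. \emph{Tail equivalence} is $T^{+}(X)=\bigcup_nT_n$, with the inductive
limit topology, in which each $T_n$ is compact and open. A tail class is an
increasing union of compact open sets $X_v^{-}z$. The orders $\leq_r$ and the
measures $\nu_r$ on these sets are compatible, so they extend to the tail class,
and each $X_v^{-}z$ is an order interval in it. We write $[x,y]_r$ for the closed
interval between two tail equivalent paths. Subsets of a tail class carry its
topology, except when we speak of their density in $Y$.

\begin{defn}
Let $T^{+}(Y)=T^{+}(X)\cap(Y\times Y)$ and
\[
T^{\sharp}(Y)=\{(x,y)\in T^{+}(Y)\mid(\Delta_s(x),\Delta_s(y))\in T^{+}(Y)\}.
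\]
Let $S^{s}$ be the quotient of $Y$ by $\Delta_s$, and $S$ its quotient by
$\Delta_r$ and $\Delta_s$. The relations $T^{\sharp}(S^{s})$ and $T^{\sharp}(S)$
are the images of $T^{\sharp}(Y)$, with the quotient topologies. We write $q$
for either quotient map on $T^{\sharp}(Y)$. The \emph{foliation} $\F^{+}$ is the
subrelation of $T^{\sharp}(S)$ whose classes are the path components of the
classes of $T^{\sharp}(S)$.
\end{defn}

Consider the commuting involutions $\tau_1=\Delta_s\times\Delta_s$,
$\tau_2=\Delta_r\times\mathrm{id}$ and $\tau_3=\mathrm{id}\times\Delta_r$ of
$Y\times Y$, and put
\begin{align*}
Y_n&=\{x\in Y\mid m(x)\leq n,\ m(\Delta_s(x))\leq n\},\\
R_n&=\{(x,y)\in Y_n\times Y_n\mid (x,y)\in T_n,\ (\Delta_s(x),\Delta_s(y))\in T_n\}.
\end{align*}

\begin{lemma}
\label{gpds:levels}
\begin{enumerate}
\item Each $R_n$ is an equivalence relation on $Y_n$, is open in $T^{+}(X)$, and
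is invariant under $\tau_1,\tau_2,\tau_3$. The $R_n$ increase to $T^{\sharp}(Y)$.
\item Let $v\in V_n$ and $z\in X_v^{+}$. Then $Y_n$ has full measure in
$X_v^{-}z$. If $z$ is not $s$-extreme, then $X_v^{-}z\cap Y_n$ is $X_v^{-}z$ with
its two endpoints removed, and is a single $R_n$-class.
\item The fibres of $q$ are the orbits of $\tau_1$ in the case of $S^{s}$, and
of the group generated by $\tau_1,\tau_2,\tau_3$ in the case of $S$. The map $q$
is closed. Hence it is proper, and its range is locally compact and Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $m(x)\leq n$ is open, so $Y_n$ is open by Lemma \ref{sing}(4).
Let $(x,y)\in R_n$, and let $(x',y')\in T_n$ be close to it. Then $x',y'$ are in
$Y_n$. If their common tail $z=x'_{(n,\infty)}$ is not $s$-extreme, then
$(x',y')\in R_n$ by \eqref{eq:Delta}. If $z$ is $s$-extreme, then
$z=x_{(n,\infty)}$, because there are only finitely many such tails. By
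closeness, $x'$ then agrees with $x$ from position $n(x)\leq n$ onwards, and so
$\Delta_s(x')$ agrees with $\Delta_s(x)$ there. The same holds for $y'$ and $y$,
so again $(x',y')\in R_n$. Thus $R_n$ is open.

Invariance under $\tau_1$ is built into the definition. The map $\Delta_r$
preserves $m(x)$, changes no edge after $x_{m(x)}$, and commutes with $\Delta_s$
on $Y$. Hence $(x,\Delta_r(x))\in R_n$ for all $x$ in $Y_n$, which gives
invariance under $\tau_2$ and $\tau_3$. The rest of the first part is clear.

The condition $m(x)>n$ holds at just the two endpoints of each $T_n$-class, and
$\Delta_s$ sends $X_v^{-}z\cap Y$ into finitely many $T_n$-classes. So $Y_n$
omits only finitely many points of $X_v^{-}z\cap Y$, and Lemma \ref{sing}(3)
applies. If $z$ is not $s$-extreme and $y$ is not $r$-extreme, then
$m(yz)\leq n<n(yz)$, so $yz\in Y$ by Lemma \ref{sing}(1). The rest of the second
part follows from \eqref{eq:Delta}.

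If $x\in\partial_sX$, then $\Delta_s(x)$ is not tail equivalent to $x$. So when
two pairs in $T^{+}(Y)$ have the same image, $\Delta_s$ has been applied to both
coordinates or to neither. This describes the fibres. Now let $\tau$ be one of
the $\tau_i$ and let $g^{k}\to g$ in $T^{\sharp}(Y)$. The $g^{k}$ and
$\tau g^{k}$ all lie in one $R_n$. By Lemma \ref{sing}(4), a subsequence of
$\tau g^{k}$ converges in $T_n$, and by the preceding observation its limit is
$g$ or $\tau g$. It follows that $C\cup\tau C$ is closed whenever $C$ is. Hence
the saturation of a closed set is closed, and $q$ is closed. A closed continuous
surjection with finite fibres is proper, and preserves the class of locally
compact Hausdorff spaces.
\end{proof}

\begin{lemma}
\label{gpds:fol}
The set $q^{-1}(\F^{+})$ equals $\{(x,y)\in T^{+}(Y)\mid[x,y]_r\subseteq Y\}$,
and is open.
\end{lemma}

\begin{proof}
By Lemma \ref{gpds:levels}, each class $L$ of $T^{\sharp}(Y)$ is open in its tail
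class and $\Delta_r$-invariant, and the corresponding class of $T^{\sharp}(S)$ is
homeomorphic to $L/\Delta_r$.

Suppose $[x,y]_r\subseteq Y$. By Lemma \ref{path:decimal}, identifying neighbours
turns $[x,y]_r$ into a compact interval of $\R$. The classes of $T^{\sharp}(Y)$
partition this interval into open sets. So $[x,y]_r$ lies in one class $L$, and
gives a path from $x$ to $y$ in $L/\Delta_r$. Conversely, suppose $x,y\in L$ and
$w\in[x,y]_r\setminus Y$. The parts of $L$ below and above $w$ are open and
$\Delta_r$-invariant, so they separate $x$ from $y$ in $L/\Delta_r$.

If $(x^{k},y^{k})\to(x,y)$ in $T_n$ and $w^{k}\in[x^{k},y^{k}]_r\setminus Y$, then
any limit point of $w^{k}$ lies in $[x,y]_r\setminus Y$. This proves openness.
\end{proof}

\begin{defn}
A relation $G$ is \emph{admissible} if it is $T^{\sharp}(S^{s})$, or an open
equivalence relation with $\F^{+}\subseteq G\subseteq T^{\sharp}(S)$. The classes
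of $\tilde G=q^{-1}(G)$ are called its \emph{leaves}. We put
$G_n=\tilde G\cap R_n$.
\end{defn}

The $G_n$ are open, saturated for $q$, and increase to $\tilde G$. By
Lemmas \ref{gpds:levels}(2) and \ref{gpds:fol}, we have:
\begin{equation}
\label{eq:line}
\text{if $v\in V_n$ and $z\in X_v^{+}$ is not $s$-extreme, then
$X_v^{-}z\cap Y_n$ is one $G_n$-class.}
\end{equation}
The map $\Delta_s$ permutes the leaves, and preserves $\nu_r$ by
\eqref{eq:Delta}. Each class of $G$ is the image of a leaf $L$, unique up to
$\Delta_s$, by a map which is one-to-one off a countable set. Pushing $\nu_r$
forward from $L$ therefore gives a well-defined measure on the class. These
measures form the Haar system used in \cite{PT}.

\section{$C^{*}$-algebras}
\label{Cstar}

In this section we place all the algebras inside one AF-algebra and describe
each level as an algebra of operator-valued functions on $[0,1]$.

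Recall that, for an equivalence relation $G$ with a Haar system, $f\in C_c(G)$
acts as an integral kernel on the $L^{2}$-space of each class. The algebra
$\Cl(G)$ is the completion of $C_c(G)$ in the supremum of these operator norms.
Put $A=\Cl(T^{+}(X))$.

Let $G$ be admissible and $f\in C_c(G)$. Since $q$ is proper and $\tilde G$ is
open, $f\circ q$, extended by zero, lies in $C_c(T^{+}(X))$. Up to a null set,
each tail class is a disjoint union of leaves, and each leaf is isomorphic as a
measure space to a class of $G$. So the operator of $f\circ q$ on a tail class is
the direct sum of the operators of $f$ on these classes. Thus $f\mapsto f\circ q$
extends to an isometric $*$-homomorphism, and we regard $\Cl(G)$ as a subalgebra
of $A$. In the same way, $\Cl(T^{+}(Y))\subseteq A$.

Write $H_v=L^{2}(X_v^{-},\nu_r)$, and let $\K$ denote the compact operators. For
$f\in C(T_n)$, $v\in V_n$ and $z\in X_v^{+}$, let $f(z)\in\K(H_v)$ have kernel
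$f(yz,y'z)$. The operator of $f$ on a tail class is a direct sum of operators
$f(z)$. So $C(T_n)$ sits isometrically in
\[
A_n=\bigoplus_{v\in V_n}C(X_v^{+},\K(H_v)).
\]
Write $X_n^{+}$ for the disjoint union of the $X_v^{+}$, $v\in V_n$.

\begin{lemma}
\label{Cstar:patch}
Let $h:X_n^{+}\to\Omega$ be a continuous map to a compact metric space. Let
$M\subseteq A_n$ be a linear subspace which is closed under multiplication by
$g\circ h$, for all $g\in C(\Omega)$. Suppose $a\in A_n$ and that, for every
$t\in\Omega$ and $\epsilon>0$, some $f\in M$ satisfies $\|a(z)-f(z)\|<\epsilon$ on
$h^{-1}\{t\}$. Then $a$ is in the closure of $M$.
\end{lemma}

\begin{proof}
By compactness, the inequality persists on $h^{-1}(U)$ for a neighbourhood $U$ of
$t$. Combine finitely many such $f$ using a partition of unity on $\Omega$.
\end{proof}

Let $D_n=\bigoplus_{v\in V_n}\K(H_v)$ be the algebra of constant functions in
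$A_n$. For any set $W$, let $\Z W$ be the free abelian group on $W$.

\begin{prop}
\label{Cstar:AF}
We have $\Cl(T^{+}(Y))=A=\overline{\bigcup_nD_n}$. Hence $K_1(A)=0$, and $K_0(A)$
is the ordered direct limit of the groups $\Z V_n$ under the maps
$v\mapsto\sum_{s(e)=v}r(e)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{Cstar:patch} with $h$ the identity and
$M=C_c(T_n\cap(Y\times Y))$. By Tietze's theorem, the kernels of $f(z)$, $f\in M$,
are all the compactly supported continuous functions on $(X_v^{-}z\cap Y)^{2}$.
By Lemma \ref{sing}(3) they are dense among Hilbert--Schmidt kernels, so the
operators $f(z)$ are dense in $\K(H_v)$. Thus $M$ is dense in $A_n$. A locally
constant function in $A_n$ lies in $D_N$ for large $N$, so $\bigcup_nD_n$ is
dense in $A$. The inclusion $D_n\subseteq D_{n+1}$ comes from the decompositions
$H_w=\bigoplus_{r(e)=w}H_{s(e)}$, which gives the stated maps on $K_0$.
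\end{proof}

Composing with $\varphi$, we identify $C([0,1],D_n)$ with the algebra of functions
in $A_n$ which take equal values at neighbours.

Now fix an admissible $G$. Let $\Gamma_n$ be the set of $G_n$-classes whose
elements have $x_{(n,\infty)}$ $s$-maximal. These are the glued segments of the
introduction. For $\gamma$ in $\Gamma_n$, there are vertices $v=\alpha(\gamma)$ and
$w=\beta(\gamma)$ in $V_n$ with
\[
\gamma\subseteq X_v^{-}z_v^{\max},\qquad
\Delta_s(\gamma)\subseteq X_w^{-}z_w^{\min}.
\]
Each $\gamma$ is open in its tail class, so $\Gamma_n$ is countable and
$H_\gamma=L^{2}(\gamma,\nu_r)$ is infinite-dimensional. Since $Y_n$ has full
measure and $\Delta_s$ preserves measure, we obtain two decompositions
\[
H_v\cong\bigoplus_{\alpha(\gamma)=v}H_\gamma,\qquad
H_w\cong\bigoplus_{\beta(\gamma)=w}H_\gamma.
\]
They give embeddings $\alpha,\beta:Q_n\to D_n$ of the $c_0$-direct sum
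$Q_n=\bigoplus_{\gamma\in\Gamma_n}\K(H_\gamma)$.

\begin{thm}
\label{Cstar:blocks}
For admissible $G$, the algebras
\[
B_n=\{a\in C([0,1],D_n)\mid a(1)=\alpha(k),\ a(0)=\beta(k)\text{ for some }k\in Q_n\}
\]
form an increasing sequence with dense union in $\Cl(G)$. In particular,
\[
\Cl(\F^{+})\subseteq\Cl(T^{\sharp}(S))=\Cl(T^{\sharp}(S^{s}))\subseteq\Cl(T^{+}(Y))=A.
\]
\end{thm}

\begin{proof}
Let $M_n=\{f\circ q\mid f\in C_c(q(G_n))\}$. These spaces increase, and their union
is $C_c(G)$. So it suffices to show that $B_n$ is the closure of $M_n$.

Let $f\in M_n$. It is $\tau_1$-invariant, so by \eqref{eq:Delta} it takes equal
values at neighbours in $X_n^{+}$. Its restriction to pairs with $s$-maximal
$n$-tails is supported on finitely many sets $\gamma\times\gamma$, and defines an
element $k$ of $Q_n$ with $f(1)=\alpha(k)$. By $\tau_1$-invariance again,
$f(0)=\beta(k)$. Thus $M_n\subseteq B_n$.

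For density, use Lemma \ref{Cstar:patch} with $h=\varphi \bmod 1$, taking values in
$\R/\Z$. The function $(x,y)\mapsto h(x_{(n,\infty)})$ on $G_n$ is invariant under
$\tau_1$, by Lemma \ref{path:decimal}, and under $\tau_2,\tau_3$, because
$m(x)\leq n$ on $Y_n$. So it descends to $q(G_n)$, and $M_n$ is closed under the
required multiplications. Let $Z_t\subseteq q(G_n)$ be its level set at $t$. By
\eqref{eq:line} and the definition of $\Gamma_n$, this closed set is the image
under $q$ of
\[
\bigsqcup_{v\in V_n}(X_v^{-}z_v\cap Y_n)^{2}\quad\text{if }0<t<1,
\qquad\qquad
\bigsqcup_{\gamma\in\Gamma_n}\gamma\times\gamma\quad\text{if }t=0,
\]
where we choose one $z_v\in X_v^{+}$ with $\varphi(z_v)=t$ for each $v$. On either
set, $q$ makes only identifications coming from $\Delta_r$, so it is one-to-one
off a null set for $\nu_r\times\nu_r$. Push this finite measure forward to $Z_t$.
Then $L^{2}(Z_t)$ is the space of Hilbert--Schmidt elements of $D_n$ in the first
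case, and of $Q_n$ in the second. The subspace $C_c(Z_t)$ is dense in it, and by
Tietze's theorem each of its elements extends to an element of $C_c(q(G_n))$.
Hence, for $a\in B_n$, we can approximate $a(t)$ when $0<t<1$, and $a(0)$ and
$a(1)$ simultaneously when $t=0$. The lemma applies.

Finally, $B_n$ depends only on $\tilde G$, which is $T^{\sharp}(Y)$ for both
$T^{\sharp}(S)$ and $T^{\sharp}(S^{s})$.
\end{proof}

\section{$K$-theory}
\label{K}

We now compute the $K$-theory of each $B_n$ and pass to the limit. We use only
standard facts \cite{Bla}: the six-term exact sequence of an extension, homotopy
invariance, and the continuity of $K_0$, its positive cone and $K_1$ under
inductive limits. Recall also that $K_0(\K)\cong\Z$ by rank, that
$K_1(\K)=K_0(C_0((0,1),\K))=0$, and that $K_1(C_0((0,1),\K))\cong\Z$ by the winding
number of the determinant.

Fix an admissible $G$. We regard $\Gamma_n$ as the edge set of a graph on $V_n$
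with endpoint maps $\alpha,\beta$, and extend these to homomorphisms
$\Z\Gamma_n\to\Z V_n$. For $n<N$, there are two ways to produce edges in
$\Gamma_N$.
\begin{itemize}
\item Each $\gamma\in\Gamma_n$ is contained in a unique $\gamma^{N}\in\Gamma_N$.
\item If $p\in E_{n,N}$ is not $s$-maximal, then
$X_{s(p)}^{-}pz_{r(p)}^{\max}\cap Y_n$ is a $G_n$-class, by \eqref{eq:line}. It is
contained in a unique $[p]\in\Gamma_N$.
\end{itemize}
If $p'$ is the successor of $p$ among the paths of $E_{n,N}$ with source $s(p)$,
then
\begin{equation}
\label{eq:cut}
\alpha([p])=r(p),\qquad\beta([p])=r(p').
\end{equation}
Choose a vertex which is joined to all of $V_N$, and list its paths to $V_N$ in
order. By \eqref{eq:cut}, this gives a walk through every vertex of the graph
$(V_N,\Gamma_N)$. So all these graphs are connected, and $(\alpha-\beta)\Z\Gamma_n$
is the subgroup of $\Z V_n$ of elements with coefficient sum zero.

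\begin{lemma}
\label{K:level}
The quotient map $B_n\to Q_n$, $a\mapsto k$, induces an isomorphism
\[
K_0(B_n)\cong\{c\in\Z\Gamma_n\mid\alpha c=\beta c\},
\]
under which the positive cone consists of the $c\geq0$. The inclusion in $A$ sends
$c$ to the class of $\alpha c\in\Z V_n$. Moreover, $K_1(B_n)\cong\Z$ is generated
by the class of
\begin{equation}
\label{eq:u}
u=1+(e^{2\pi ig}-1)P,
\end{equation}
where $P$ is any rank one projection in any $\K(H_v)$, $v\in V_n$, and
$g:[0,1]\to[0,1]$ is continuous with $g(0)=0$ and $g(1)=1$.
\end{lemma}

\begin{proof}
The extension $0\to C_0((0,1),D_n)\to B_n\to Q_n\to0$ gives the exact sequence
\[
0\to K_0(B_n)\to\Z\Gamma_n\xrightarrow{\ \exp\ }\Z V_n\to K_1(B_n)\to0.
\]
A projection $k\in Q_n$ lifts to $a(t)=t\alpha(k)+(1-t)\beta(k)$. In each summand
of $D_n$, we have $\det e^{2\pi ia(t)}=e^{2\pi i\operatorname{Tr}a(t)}$. So the
exponential map is $\pm(\alpha-\beta)$. This gives both groups, and $u$ represents
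the image of $v$ in $K_1(B_n)$.

Projections have non-negative ranks. Conversely, let $c\geq0$ and
$\alpha c=\beta c$, and take a projection $k\in Q_n$ with ranks $c$. Then
$\beta(k)$ and $\alpha(k)$ have equal ranks in each $\K(H_v)$, so they are joined
by a path of projections, which is a projection in $B_n$ with class $c$. Finally,
the inclusion $B_n\subseteq C([0,1],D_n)$ is homotopic to the map sending $a$ to
the constant function $a(1)$.
\end{proof}

\begin{lemma}
\label{K:step}
Let $n<N$, let $c\in K_0(B_n)$, and put $d=\alpha c$. The image of $c$ in
$K_0(B_N)$ is
\begin{equation}
\label{eq:step}
c^{N}=\sum_{\gamma\in\Gamma_n}c_\gamma\,\gamma^{N}+\sum_{p}d_{s(p)}\,[p],
\end{equation}
where $p$ runs over the elements of $E_{n,N}$ which are not $s$-maximal.
\end{lemma}

\begin{proof}
The coefficient of $\gamma'\in\Gamma_N$ in $c^{N}$ is the rank of $c$ in the
representation of $B_n$ on $H_{\gamma'}$. Up to a null set, $\gamma'$ is a disjoint
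union of $G_n$-classes, and the representation splits accordingly. Let $x$ lie in
one of these classes, and put $p=x_{(n,N]}$. If $p$ is $s$-maximal, the class is
some $\gamma\in\Gamma_n$ with $\gamma^{N}=\gamma'$, and contributes $c_\gamma$.
Otherwise it is the class which defines $[p]=\gamma'$. There $B_n$ acts by
evaluation at a point of $(0,1)$ in the summand $s(p)$, which contributes
$d_{s(p)}$.
\end{proof}

We need some notation for the limit. Let $I$ and $J$ be the sets of tail classes
of eventually $s$-maximal and eventually $s$-minimal paths, respectively. Let
$\Gamma(G)$ be the set of leaves consisting of eventually $s$-maximal paths. For
$L\in\Gamma(G)$, let $\alpha(L)\in I$ and $\beta(L)\in J$ be the tail classes
containing $L$ and $\Delta_s(L)$. Define
\[
\theta:\Z\Gamma(G)\to\Z I\oplus\Z J,\qquad\theta(L)=(\alpha(L),\beta(L)),
\]
and let $\sigma:\Z I\oplus\Z J\to\Z$ be $1$ on $I$ and $-1$ on $J$. Then
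$\sigma\theta=0$.

If $\tilde G=T^{\sharp}(Y)$, a leaf $L$ is determined by $(\alpha(L),\beta(L))$. So
$\Gamma(G)$ is the set of $(i,j)\in I\times J$ such that $\Delta_s$ sends some point
of $i$ into $j$; by \eqref{eq:Delta} and Lemma \ref{sing}(3), that point can be
taken in $Y$. This is the set $I\star_\Delta J$ of \cite{PT}. For $G=\F^{+}$, the set
$\Gamma(G)$ indexes the components of the corresponding classes of $T^{\sharp}(S)$.
Inclusion of leaves gives a surjection
$\iota:\Z\Gamma(\F^{+})\to\Z(I\star_\Delta J)$.

\begin{thm}
\label{K:main}
Let $\B$ satisfy the standing assumptions, let $G$ be admissible, and let $i$ be
the inclusion of $\Cl(G)$ in $\Cl(T^{+}(Y))=A$.
\begin{enumerate}
\item There is an exact sequence
\[
0\to\ker\theta\to K_0(\Cl(G))\xrightarrow{\,i_*\,}K_0(A)\to\coker\theta
\xrightarrow{\,\sigma\,}\Z\to0.
\]
\item We have $K_1(\Cl(G))\cong\Z$, generated by any unitary of the form
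\eqref{eq:u}. The inclusion $\Cl(G)\subseteq\Cl(T^{\sharp}(S))$ induces an
isomorphism on $K_1$.
\item If $j$ is the inclusion of $\Cl(\F^{+})$ in $\Cl(T^{\sharp}(S))$, there is an
exact sequence
\[
0\to\ker\iota\to K_0(\Cl(\F^{+}))\xrightarrow{\,j_*\,}K_0(\Cl(T^{\sharp}(S)))\to0.
\]
\item If every leaf in $\Gamma(G)$ is dense in $Y$, then a non-zero element $\xi$ of
$K_0(\Cl(G))$ is positive if and only if $i_*(\xi)$ is positive and non-zero.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Define $\theta_n:\Z\Gamma_n\to\Z V_n\oplus\Z V_n$ by
$\theta_n(c)=(\alpha c,\beta c)$. Let $\delta_n(d)$ be the class of $(d,d)$ in
$\coker\theta_n$, and let $\sigma_n(a,b)$ be the coefficient sum of $a-b$. Then
\begin{equation}
\label{eq:finite}
0\to\ker\theta_n\to K_0(B_n)\xrightarrow{\,\alpha\,}\Z V_n
\xrightarrow{\,\delta_n\,}\coker\theta_n\xrightarrow{\,\sigma_n\,}\Z\to0
\end{equation}
is exact. At $K_0(B_n)$ and $\Z V_n$, this restates Lemma \ref{K:level}. At
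$\coker\theta_n$, connectedness shows that $\sigma_n(a,b)=0$ exactly when
$a-b=\alpha c-\beta c$ for some $c$, that is, when $(a,b)-\theta_n(c)$ has the form
$(d,d)$.

For $v\in V_n$, let $v^{+}$ and $v^{-}$ be the ranges of the maximal and minimal
edges with source $v$. The maps $\gamma\mapsto\gamma^{n+1}$ and
$(v,w)\mapsto(v^{+},w^{-})$, extended linearly, intertwine $\theta_n$ with
$\theta_{n+1}$ and $\sigma_n$ with $\sigma_{n+1}$. They induce maps on
$\ker\theta_n$ and $\coker\theta_n$. On the other two groups we use
\eqref{eq:step} and $v\mapsto\sum_{s(e)=v}r(e)$. These maps send \eqref{eq:finite}
at level $n$ to \eqref{eq:finite} at level $n+1$. Indeed, the first square commutes
because the second sum in \eqref{eq:step} vanishes when $d=0$. The second and third
squares commute because of \eqref{eq:step} and the identity
\[
\sum_{s(e)=v}(r(e),r(e))=(v^{+},v^{-})
+\sum_{\substack{s(e)=v\\ e\text{ not maximal}}}\theta_{n+1}([e]),
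\]
which follows from \eqref{eq:cut}.

The direct limit of the sets $\Gamma_n$ is $\Gamma(G)$, since the $G_n$ increase to
$\tilde G$. The direct limit of the sets $V_n$ under $v\mapsto v^{+}$ is $I$, since
two $s$-maximal paths are tail equivalent exactly when they eventually pass through
a common vertex. Under $v\mapsto v^{-}$ it is $J$. So the limit of $\theta_n$ is
$\theta$. Direct limits are exact, and Proposition \ref{Cstar:AF},
Theorem \ref{Cstar:blocks} and Lemma \ref{K:level} identify the remaining terms.

(2) In \eqref{eq:u}, choose an edge $e$ with $s(e)=v$, and choose $g$ to pass from
$0$ to $1$ within the interval $\varphi(eX^{+}_{r(e)})$. The same $u$ then has the
form \eqref{eq:u} at level $n+1$, with vertex $r(e)$. So $K_1(B_n)\to K_1(B_{n+1})$
is an isomorphism. This generator does not depend on $G$.

(3) Write $\Gamma_n,B_n$ for the objects belonging to $\F^{+}$, and
$\Gamma_n^{\sharp},B_n^{\sharp}$ for those belonging to $T^{\sharp}(S)$. Each element
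of $\Gamma_n^{\sharp}$ is a disjoint union of elements of $\Gamma_n$. This gives a
surjection $\iota_n:\Z\Gamma_n\to\Z\Gamma_n^{\sharp}$ which commutes with $\alpha$ and
$\beta$. Since ranks add, $\iota_n$ restricts to the map
$K_0(B_n)\to K_0(B_n^{\sharp})$. An element $c$ is a cycle if and only if
$\iota_n(c)$ is, so
\[
0\to\ker\iota_n\to K_0(B_n)\to K_0(B_n^{\sharp})\to0
\]
is exact. On $\ker\iota_n$ we have $d=0$, so \eqref{eq:step} is induced by
$\gamma\mapsto\gamma^{N}$, and the limit of these kernels is $\ker\iota$.

(4) A non-zero positive $\xi$ is represented by some non-zero $c\geq0$. Then
$\alpha c$ is non-negative and non-zero, and stays so at all later levels.

Conversely, suppose $i_*(\xi)$ is positive and non-zero. Represent $\xi$ by
$c\in K_0(B_n)$, with $n$ so large that $d=\alpha c\geq0$. Choose $v$ with
$d_v\geq1$, and put $\kappa=\sum_\gamma|c_\gamma|$. Let $\gamma$ be in the support of
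$c$, and let $L$ be the leaf containing it. Since $L$ is dense and $X_v^{+}$ has no
isolated points, $L$ meets $X_v^{-}z$ for infinitely many $z\in X_v^{+}$. Choose
$\kappa$ of these which are not $s$-extreme. Each set $L\cap X_v^{-}z$ is open, so it
contains a point of $Y_n$. For large $N$, these points are all $G_N$-equivalent to
the points of $\gamma$. The paths $p=z_{(n,N]}$ are then $\kappa$ distinct
non-maximal paths with source $v$ and $[p]=\gamma^{N}$. Take one $N$ which works for
all $\gamma$ in the support of $c$. In \eqref{eq:step}, the coefficient of each such
$\gamma^{N}$ is at least $-\kappa+\kappa d_v\geq0$, and all other coefficients are
non-negative. So $\xi$ is positive, by Lemma \ref{K:level}.
\end{proof}

\begin{cor}
\label{K:cor}
Let $G=T^{\sharp}(S^{s})$.
\begin{enumerate}
\item If $\B$ has finite rank, then $K_0(\Cl(G))$ has finite rank, and it is finitely
generated if and only if $K_0(A)$ is.
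\item If $0\to\Z(I\star_\Delta J)\xrightarrow{\theta}\Z I\oplus\Z J
\xrightarrow{\sigma}\Z\to0$ is exact and all classes of $T^{\sharp}(Y)$ are dense,
then $i_*$ is an isomorphism of ordered groups.
\item If $I$ or $J$ has one element, both hypotheses of part 2 hold.
\end{enumerate}
\end{cor}

\begin{proof}
The numbers $\#I$, $\#J$ and the rank of $K_0(A)$ are at most $\sup_n\#V_n$. So in
the first part $\ker\theta$ and $\coker\theta$ are finitely generated, and
Theorem \ref{K:main}(1) applies. The second part follows from parts 1 and 4 of the
theorem.

For the third, suppose $J$ has one element; the other case is symmetric. Then
$I\star_\Delta J=I\times J$, and exactness is immediate. Every class of
$T^{\sharp}(Y)$ is of the form $C\cap Y$ or $\Delta_s(C\cap Y)$ for a tail class $C$.
Consider a cylinder set $X^{-}_{s(p)}pX^{+}_{r(p)}$. By strong simplicity, infinitely
many $z\in X^{+}_{r(p)}$ have the tail of $C$, so one of them is not $s$-extreme. By
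Lemma \ref{sing}(3), some $ypz$ is in $C\cap Y$. By \eqref{eq:Delta}, both $ypz$ and
$\Delta_s(ypz)$ lie in the cylinder set. So both kinds of class are dense.
\end{proof}

\begin{rmk}
Theorem 10.4 of \cite{PT} is Theorem \ref{K:main}(1) for $G=T^{\sharp}(S^{s})$,
together with parts 1 and 3 of Corollary \ref{K:cor}. Proposition 10.3 and
Theorem 10.7 of \cite{PT} are contained in Theorem \ref{K:main}(2), and
Theorem 10.9 is Theorem \ref{K:main}(3). Theorem 10.5 is parts 2 and 3 of
Corollary \ref{K:cor}. (Its target is printed with $T^{\sharp}(Y)$; we read
$T^{+}(Y)$, as in its proof and in the definition of $i$.)
\end{rmk}

\section{Chamanara's surface}
\label{Cha}

We finish with the surface of \cite{Cha}. In \cite[Section 11]{PT}, the $K_0$ group
of its foliation algebra is found to be free abelian by a long computation whose
details are omitted. Formula \eqref{eq:step} gives this directly.

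The diagram has one vertex at each level, and edges $0,1$ with $0<1$ in both orders.
The set $X^{ext}$ consists of the two constant sequences, so the standing assumptions
hold. Both $I$ and $J$ have one element. By Corollary \ref{K:cor},
$K_0(\Cl(T^{\sharp}(S)))\cong K_0(A)\cong\Z[1/2]$ as ordered groups.

Let $x$ have a single $0$, in position $k$. Then $\Delta_r\Delta_s(x)$ has a single
$1$ in position $k+1$, while $\Delta_s\Delta_r(x)$ has a single $1$ in position
$k-1$. So $x$ and $\Delta_r(x)$ are in $\Sigma$. The sequences whose last $0$ is in
position $k$ form an order interval whose endpoints are of these two kinds. By
Lemma \ref{sing}(1), the rest of this interval lies in $Y$, so it is a leaf $L_k$ of
the foliation.

Thus $\Gamma_n=\{\gamma_k\mid k\leq n\}$, where $\gamma_k=L_k\cap Y_n$. There is only
one vertex, so $K_0(B_n)=\Z\Gamma_n$, and \eqref{eq:step} reads
\[
c\longmapsto c+\Big(\sum_{k\leq n}c_k\Big)\gamma_{n+1}.
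\]
Let $\xi_k$ be the class of $\gamma_k\in K_0(B_k)$ in the limit. At level $n\geq k$,
it is $\gamma_k$ plus a combination of $\gamma_{k+1},\dots,\gamma_n$. Hence
$K_0(\Cl(\F^{+}))$ is free abelian on the positive classes $\xi_k$, $k\in\Z$, and the
map to $K_0(A)=\Z[1/2]$ sends $\xi_k$ to $2^{-k}$.

\begin{thebibliography}{Rus14}

\bibitem[BD08]{BD} M.~Barge and B.~Diamond, \emph{Cohomology in one-dimensional
substitution tiling spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008);
arXiv:math/0702669.

\bibitem[Bla98]{Bla} B.~Blackadar, \emph{$K$-theory for operator algebras}, second
edition, Cambridge University Press, 1998.

\bibitem[Bra72]{Bra} O.~Bratteli, \emph{Inductive limits of finite dimensional
$C^{*}$-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem[Buf13]{Buf} A.~I.~Bufetov, \emph{Limit theorems for suspension flows over
Vershik automorphisms}, Russian Math. Surveys \textbf{68} (2013).

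\bibitem[Cha04]{Cha} R.~Chamanara, \emph{Affine automorphism groups of surfaces of
infinite type}, Contemp. Math. \textbf{355}, Amer. Math. Soc., 2004.

\bibitem[DY18]{DY} R.~J.~Deeley and A.~Yashinski, \emph{The stable algebra of a
Wieler solenoid: inductive limits and $K$-theory}, arXiv:1803.08975.

\bibitem[Has22]{Has} M.~Haslehurst, \emph{Some examples of factor groupoids},
arXiv:2204.13888.

\bibitem[LT16]{LT} K.~Lindsey and R.~Trevi\~{n}o, \emph{Infinite type flat surface
models of ergodic systems}, Discrete Contin. Dyn. Syst. \textbf{36} (2016).

\bibitem[PT22]{PT} I.~F.~Putnam and R.~Trevi\~{n}o, \emph{Bratteli diagrams,
translation flows and their $C^{*}$-algebras}, arXiv:2205.01537.

\bibitem[Put21]{Put} I.~F.~Putnam, \emph{An excision theorem for the $K$-theory of
$C^{*}$-algebras, with applications to groupoid $C^{*}$-algebras}, M\"{u}nster J.
Math. \textbf{14} (2021).

\bibitem[Ren80]{Ren} J.~Renault, \emph{A groupoid approach to $C^{*}$-algebras},
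Lecture Notes in Math. \textbf{793}, Springer, 1980.

\bibitem[Rus14]{Rus} D.~Rust, \emph{An uncountable set of tiling spaces with distinct
cohomology}, arXiv:1411.4991.

\bibitem[Tho08]{Tho} K.~Thomsen, \emph{The homoclinic and heteroclinic
$C^{*}$-algebras of a generalized one-dimensional solenoid}, arXiv:0809.1995.

\end{thebibliography}

\end{document}
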